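\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,enumitem}
\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sE}{\mathsf{s}\mathcal{E}}
\newcommand{\Einf}{\mathcal{E}_{\infty}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Ex}{\mathrm{Ex}^{\infty}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem*{theorem*}{Theorem}
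\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Elementary $\infty$-toposes from elementary toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an elementary topos is the category of $0$-truncated objects of an elementary $\infty$-topos, with finite colimits and a subobject classifier, whenever it has enough universes satisfying the downward L\"owenheim--Skolem theorem. Given enough inaccessible cardinals, this covers the topos of every tripos over sets and everything obtained from such toposes by internal sheaves and filter quotients. Universes alone do not suffice: we construct a Boolean topos with enough universes that is not the $0$-truncated part of any elementary $\infty$-topos. The main tool is a classification theorem for internal simplicial objects which needs neither choice nor a model structure.
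\end{abstract}

\section{Introduction}

Every Grothendieck topos is the category of $0$-truncated objects of a Grothendieck $\infty$-topos \cite[\S6.4]{Lur09}. Elementary $\infty$-toposes, proposed by Shulman \cite{Shu17} and Rasekh \cite{Ras18}, have two purposes: to provide the semantics of Homotopy Type Theory, and to be the higher analogue of elementary toposes.

The first purpose has now been achieved. Apol and Petrowitsch \cite{AP25} proved that the localisation of a model of type theory with enough univalent universes is an elementary $\infty$-topos, and Maruyama \cite{Mar26b} and Petrowitsch \cite{Pet26} have since given proofs of the internal language conjecture. Much less is known about the second. The basic question is which elementary toposes $\cE$ are of the form $\tau_{\leq 0}\sH$ for an elementary $\infty$-topos $\sH$. Since $\sH$ has universes, some size assumption on $\cE$ is needed, and the natural guess is that it is enough for $\cE$ to have universes too.

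There are results for special classes of toposes. Rasekh \cite{Ras21} constructed elementary $\infty$-toposes as filter quotients. Awodey and Emmenegger \cite{AE25} constructed a candidate for a $2$-dimensional effective topos, and an $\infty$-categorical version has been announced by Anel, Awodey and Barton. Closest to our work, Maruyama \cite{Mar26a} obtains elementary $\infty$-toposes by completing $\infty$-triposes; these completions are bounded, so that all their objects are truncated. There are also constructive simplicial and cubical models over rather general bases \cite{GHSS22,Uem19,CHS26}. In these, fillers are part of the structure, so an epimorphism of the base need not become a cover and the sets of the model differ in general from the base.

We give a criterion that makes sense for an arbitrary elementary topos. Call a universe \emph{Skolem} if, in the internal logic, every small language has a small L\"owenheim--Skolem number (Definition \ref{def:universe}). Let $\Einf$ be the $\infty$-localisation of the internal simplicial objects of $\cE$ at the maps that induce isomorphisms on internal homotopy groups. Our main result is the following.

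\begin{theorem*}[Theorem \ref{thm:main}]
Let $\cE$ be an elementary topos with a natural numbers object and enough Skolem universes. Then $\Einf$ is an elementary $\infty$-topos and $\tau_{\leq0}\Einf\simeq\cE$. It has finite colimits and a subobject classifier, and its universes can be chosen closed under finite limits and colimits.
\end{theorem*}

Thus $\Einf$ satisfies the stronger axioms of \cite{Shu17} as well as those of \cite{AP25}. The hypothesis is a first-order property of $\cE$ that involves no homotopy theory, and the standard constructions of topos theory produce toposes satisfying it.

\begin{theorem*}[Theorem \ref{thm:examples}]
Assume that there are enough inaccessible cardinals. Every topos obtained from $\Set$ by finitely many regular triposes, categories of internal sheaves and filter quotients is the $0$-truncated part of such an elementary $\infty$-topos. This includes the topos of every tripos over $\Set$.
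\end{theorem*}

The natural guess, on the other hand, is false.

\begin{theorem*}[Theorem \ref{thm:counter}]
Assume that there are infinitely many inaccessible cardinals. There is a Boolean topos with a natural numbers object and enough universes, all satisfying collection, which is not the $0$-truncated part of any elementary $\infty$-topos.
\end{theorem*}

So the word `Skolem' cannot be deleted from the main theorem. We do not claim that Skolem universes are necessary in every case.

The difficulty in the main theorem is that horn fillers in a topos exist only locally. Internal Kan complexes form a fibration category, as in the work of Brown \cite{Bro73} and Jardine \cite{Jar15} on sheaves. However, trivial fibrations need not split, so they do not form a tribe, and strict exponentials can have the wrong homotopy type. For a Grothendieck topos one repairs this with injective resolutions or an adjoint functor theorem. Both use infinite limits or colimits, which an elementary topos need not have.

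We therefore reverse the usual order of the argument and construct the universes first. Following an idea of Dwyer and Kan \cite{DK84}, the universe is the nerve of the internal category of small simplicial sets and weak equivalences. The L\"owenheim--Skolem property shows that the small models of a given fibre form a filtered category. We can thus use all of them at once instead of choosing one, and this makes the classifying map functorial. The same construction classifies arrows between small objects, and exponentials are the fibres of that classifier.

Our hypothesis is an internal form of the solution set condition for weak equivalences in Smith's theorem \cite{Bek00}. It is related to the axiom of weakly initial sets of covers \cite{vdB12} and to Usuba's choiceless L\"owenheim--Skolem cardinals \cite{Usu21}. The counterexample draws on Blass's observation that cohomology detects failures of choice \cite{Bla83} and on Roberts's topos without weakly initial sets of covers \cite{Rob15}.

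\medskip
\noindent\textbf{Outline}
\smallskip

Section \ref{sec:prelim} fixes conventions and recalls facts about localisations. In Section \ref{sec:simp} we construct $\Einf$ and prove what holds for every topos. Section \ref{sec:skolem} introduces Skolem universes and supplies the examples. In Section \ref{sec:univ} we construct univalent morphisms and dependent products in $\Einf$. Section \ref{sec:main} deduces the main theorem and gives the counterexample. The table shows how the structure of $\cE$ is used.

\begin{center}
\begin{tabular}{lcl}
\textbf{In $\cE$} & & \textbf{In $\Einf$}\\[2pt]
Subobject classifier & Prop.~\ref{prop:envelope} & Subobject classifier\\
Sums of small sets & Lem.~\ref{lem:S} & Closure under composition\\
L\"owenheim--Skolem & Thm.~\ref{thm:class} & Univalent morphisms and exponentials\\
Power sets of small sets & Prop.~\ref{prop:pi} & Closure under dependent products
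\end{tabular}
\end{center}

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Our metatheory is ZFC with enough Grothendieck universes to regard the categories below as small. We write $\Set$ for the sets of one of them, and say that $\Set$ has \emph{enough inaccessibles} if the inaccessible cardinals are unbounded in it.

A \emph{topos} is an elementary topos with a natural numbers object $\N$. We write $X^*$ for the object of finite lists in $X$. When arguing in the internal logic of a topos we call its objects sets. An existential statement holds if it has a witness after a \emph{cover}, that is, after an epimorphism onto the object of parameters. A statement about all sets is asserted for all objects of all slices.

For a morphism $p$ of an $\infty$-category, let $S_p$ be the class of its pullbacks. The morphism $p$ is \emph{univalent} if and only if it is terminal in the $\infty$-category of morphisms in $S_p$ and pullback squares \cite[\S5.2]{AP25}.

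\begin{definition}[{\cite[Def.~6.1]{AP25}}]
An $\infty$-category is an \emph{elementary $\infty$-topos} if it is finitely complete and locally cartesian closed, and each of its morphisms lies in $S_p$ for some univalent $p$ such that $S_p$ is closed under composition and dependent products.
\end{definition}

We use fibration categories in the sense of Brown \cite{Bro73}, so all objects are fibrant. Cofibration categories are the dual notion.

\begin{proposition}\label{prop:cisinski}
Let $\cC$ be a fibration category whose weak equivalences satisfy 2-out-of-6, and let $\gamma\colon\cC\to\sH$ be its $\infty$-localisation.
\begin{enumerate}
\item $\sH$ has finite limits, and $\gamma$ preserves the terminal object and pullbacks along fibrations \cite[Prop.~7.5.6]{Cis19}.
\item $\gamma(f)$ is invertible if and only if $f$ is a weak equivalence \cite[Thm.~7.2.7]{RB09}.
\item Every morphism of $\sH$ is homotopic to some $\gamma(g)\gamma(s)^{-1}$ with $s$ a trivial fibration \cite{Bro73}, and $\sH/X$ is the localisation of the fibration category of fibrations over $X$ \cite[Cor.~7.6.13]{Cis19}.
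\item For a finite poset $P$, the nerve of the category of diagrams $P\to\cC$ and levelwise weak equivalences is weakly equivalent, via $\gamma$, to the maximal subgroupoid $\Fun(P,\sH)^{\simeq}$ \cite[7.6.9 and 7.6.17]{Cis19}.\qed
\end{enumerate}
\end{proposition}

Statement (4) is self-dual, so it also holds for cofibration categories. It allows us to pass to subcategories that are not full.

\begin{lemma}\label{lem:sub}
Suppose that $\gamma\colon\cC\to\sH$ satisfies (4). Let $P$ be a finite poset, let $\sD\subseteq\Fun(P,\sH)$ be a replete subcategory, and let $\cC'\subseteq\Fun(P,\cC)$ be its preimage. Then $\sD$ is the localisation of $\cC'$ at the levelwise weak equivalences.
\end{lemma}

\begin{proof}
Apply (4) to $[n]\times P$ and restrict to the components that correspond to functors $[n]\to\sD$. This shows that the Rezk nerve of $\cC'$ is levelwise equivalent to the complete Segal space $[n]\mapsto\Fun([n],\sD)^{\simeq}$. The complete Segal space generated by the Rezk nerve of a relative category is that of its localisation \cite[Thm.~3.8]{MG19}.
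\end{proof}

\begin{lemma}\label{lem:terminal}
Let $t$ be an object of an $\infty$-category, and let $\eta\colon\mathrm{id}\to\mathrm{const}_t$ be a natural transformation with $\eta_t$ invertible. Then $t$ is terminal.
\end{lemma}

\begin{proof}
Composition with $\eta_t$ is a self-equivalence of $\Map(x,t)$. By naturality it is homotopic to the constant map at $\eta_x$.
\end{proof}

\section{Simplicial Objects in a Topos}\label{sec:simp}

Fix a topos $\cE$. Let $\Delta$ be its internal simplex category, whose object of objects is $\N$, and let $\sE$ be the category of internal presheaves on $\Delta$. These are the simplicial sets of the internal logic. In particular, dimensions range over $\N$ and not only over the standard numerals. We regard objects of $\cE$ as discrete simplicial sets.

\subsection{Transfer from Classical Homotopy Theory}

The following definitions are read internally. A map is a \emph{fibration} if every horn lifting problem has a solution, and \emph{Kan complexes} are defined accordingly. No choice of solutions is given. Homotopy groups of $X$ are computed from Kan's $\Ex X$. A \emph{weak equivalence} is a map that is bijective on $\pi_0$, and on $\pi_n$ for all $n\geq1$ and all base points. We put
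\[
K_0=\Delta^0,\qquad K_n=\Delta^n/\partial\Delta^n\quad(n\geq1),\qquad [K_n,X]=\pi_0\big((\Ex X)^{K_n}\big).
\]
Every map $X\to Y$ factors functorially as
\begin{equation}\label{eq:fact}
X\longrightarrow \Ex X\times_{\Ex Y}(\Ex Y)^{\Delta^1}\times_{\Ex Y}Y\longrightarrow Y,
\end{equation}
and we use this factorisation to define homotopy fibres and homotopy cartesian squares.

Write $\Delta/B$ for the category of simplices of $B$, and $\Delta^\sigma$ for the domain of a simplex $\sigma$. Following Rezk \cite{Rez98}, a map $E\to B$ is \emph{sharp} if $\sigma^*E\to\tau^*E$ is a weak equivalence for every arrow $\sigma\to\tau$ of $\Delta/B$. For a diagram $F$ of simplicial sets on a category $C$, an $n$-simplex of $\hocolim_CF$ is a chain $c_0\to\dots\to c_n$ together with an $n$-simplex of $F(c_0)$. This simplicial set maps to the nerve $NC$ and to the colimit of $F$.

Call a construction \emph{geometric} if it uses only finite limits, finite colimits, $\N$ and list objects with their recursion principles. A \emph{geometric condition} says that certain geometrically constructed maps are epic or monic. All the constructions above are geometric. For example, a simplex of $\Ex X$ is represented by a map $\sd^k\Delta^n\to X$, which is a list of simplices satisfying a computable list of equations. Being a fibration, a weak equivalence, a sharp map or a filtered category are geometric conditions.

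The next lemma is a version for elementary toposes of Boolean localisation (cf.\ \cite{Jar15}).

\begin{lemma}\label{lem:transfer}
Consider an implication between geometric conditions on finitely many sets and maps. If it is provable in classical higher-order arithmetic when these sets are countable, then it holds in the internal logic of every topos.
\end{lemma}

\begin{proof}
By passing to a slice we may assume that the data are given in $\cE$ and satisfy the hypothesis. Let $X$ be the sum of the objects involved. Sheaves on the locale of enumerations of $X$ give a surjective geometric morphism to $\cE$ along which $X$ becomes a subquotient of $\N$ \cite[Ch.~V]{JT84}. Every topos also receives a surjection from a Boolean topos \cite[A4.5.23]{Joh02}. Let $p\colon\cF\to\cE$ be the composite of the two. The functor $p^*$ preserves geometric constructions, and being faithful it preserves and reflects geometric conditions. The classical proof can be interpreted in $\cF$, so the conclusion holds there, and hence in $\cE$.
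\end{proof}

\begin{proposition}\label{prop:facts}
The following hold in every topos.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Weak equivalences satisfy 2-out-of-6. The Kan complexes form a fibration category, and $\sE$ is a cofibration category whose cofibrations are the monomorphisms. The map $X\to\Ex X$ is a weak equivalence to a Kan complex, and \eqref{eq:fact} is a weak equivalence followed by a fibration.
\item Edges of $\Ex X$ induce natural isomorphisms between the homotopy groups at their endpoints, and fibrations have long exact sequences. The functors $[K_n,-]$ invert weak equivalences. Two elements of $\pi_n(X,x)$ agree in $[K_n,X]$ exactly when they lie in the same orbit of $\pi_1(X,x)$.
\item Fibrations and maps to discrete simplicial sets are sharp. A square with sharp vertical maps is homotopy cartesian if and only if it induces weak equivalences on the fibres over all vertices.
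\item The functor $\hocolim_C$ preserves objectwise weak equivalences, and the following maps are weak equivalences:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hocolim_CF\to F(c)$, if $c$ is terminal in $C$;
\item $\hocolim_DFq\to\hocolim_CF$, if $q\colon D\to C$ is the Grothendieck construction of a covariant diagram of filtered categories;
\item $\hocolim_{\sigma\in\Delta/B}\sigma^*E\to E$, for every map $E\to B$.
\end{enumerate}
\item The last vertex functor $\Delta/NC\to C$ is a weak equivalence on nerves. If two functors are related by a natural transformation and one is a weak equivalence on nerves, then so is the other.
\item If $X$ is a Kan complex and $X\to X^{K_1}$ is a weak equivalence, then so is $X\to\pi_0X$. If $A\to X$ is a fibration of Kan complexes and $A\to A\times_XA$ is a weak equivalence, then $\pi_0A\to\pi_0X$ is monic and $A\to X\times_{\pi_0X}\pi_0A$ is a weak equivalence.
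\end{enumerate}
\end{proposition}

\begin{proof}
The factorisations required in (H1) are given by path objects and mapping cylinders, which are geometric. With this understood, each assertion consists of implications between geometric conditions. For ordinary simplicial sets they are standard: see \cite[Chs.~I--IV]{GJ99}, together with \cite[\S4]{Rez98} for (H3) and \cite[\S1]{Qui73}, \cite{Tho79} for (H4) and (H5). For countable simplicial sets and categories the standard proofs use no replacement, and the choices they make are from countable sets, where one can take least elements. So Lemma \ref{lem:transfer} applies.
\end{proof}

\subsection{The Envelope of a Topos}

\begin{definition}
The \emph{envelope} of $\cE$ is the $\infty$-localisation $\gamma\colon\sE\to\Einf$ at the weak equivalences.
\end{definition}

By (H1), it is also the localisation of the category of Kan complexes. We usually omit $\gamma$ from the notation. For a Grothendieck topos this is the homotopy theory of simplicial sheaves of Joyal and Jardine, so $\Einf$ is the associated hypercomplete $\infty$-topos \cite[\S6.5.2]{Lur09}.

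\begin{proposition}\label{prop:envelope}
Let $\cE$ be a topos.
\begin{enumerate}
\item $\Einf$ has finite limits and colimits. A square in $\sE$ becomes a pullback if and only if it is homotopy cartesian.
\item The functor $\cE\to\Einf$ is an equivalence onto $\tau_{\leq0}\Einf$, and $\pi_0$ is its left adjoint.
\item The subobject classifier $\Omega$ of $\cE$ classifies all monomorphisms of $\Einf$.
\item For $T\in\cE$ we have $\Einf/T\simeq(\cE/T)_\infty$, compatibly with pullback along morphisms of $\cE$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) follows from (H1), Proposition \ref{prop:cisinski} and its dual.

(2) The inclusion $\cE\to\sE$ has left adjoint $\pi_0$, which sends weak equivalences to isomorphisms. The adjunction therefore descends to the localisation, and its counit remains invertible. So $\cE\to\Einf$ is fully faithful, and $\Map(X,T)\simeq\cE(\pi_0X,T)$ is discrete for $T\in\cE$. Conversely, a $0$-truncated Kan complex $X$ is equivalent to its free loop object $X^{K_1}$, and hence to $\pi_0X$ by (H6).

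(3) By (H6), pullback along $X\to\pi_0X$ is a bijection from $\Sub_{\cE}(\pi_0X)$ to $\Sub_{\Einf}(X)$. The former set is $\Map(X,\Omega)$ by (2).

(4) Kan complexes in $\cE/T$ are the same as fibrations over $T$ in $\sE$, with the same weak equivalences. Apply Proposition \ref{prop:cisinski}(3) and (1).
\end{proof}

\section{Skolem Universes}\label{sec:skolem}

We now introduce the hypothesis of the main theorem, derive the one homotopical consequence that we need, and verify the hypothesis in examples.

\subsection{Skolem Sets}

We argue internally to a topos $\cE$. Write $X\preceq J$ if $X$ is a subquotient of $J$, that is, if there exists a partial surjection from $J$ onto $X$.

\begin{definition}
A subset $Y\subseteq X$ is \emph{closed} for a relation $R\subseteq X^*\times X^*$ if, for all $a\in Y^*$,
\[
\big(\exists b\in X^*.\ R(a,b)\big)\Longrightarrow\big(\exists b\in Y^*.\ R(a,b)\big).
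\]
An inhabited set $J$ is a \emph{Skolem set} if for every set $X$ and every family $(R_j)_{j\in J}$ of such relations there is a subset $Y\subseteq X$ that is closed for all $R_j$ and satisfies $Y\preceq J$.
\end{definition}

Closedness is the Tarski--Vaught condition. In ZFC, the downward L\"owenheim--Skolem theorem says that every infinite set is a Skolem set.

\begin{definition}\label{def:universe}
Let $\tU\to U$ be a morphism of $\cE$, viewed as a family $(\tU_u)_{u\in U}$. A set $X$ is \emph{small} if $X\preceq\tU_u$ for some $u$. The family is
\begin{enumerate}
\item \emph{regular} if $\N$ is small, and $\sum_{i\in I}X_i$ is small whenever $I$ and all $X_i$ are small;
\item a \emph{universe} if it is regular and power sets of small sets are small;
\item \emph{Skolem} if every $\tU_u$ is a Skolem set.
\end{enumerate}
The topos has \emph{enough} families of a given kind if each of its objects is small for one of them.
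\end{definition}

For a regular family, small sets are closed under subquotients, finite sums, finite products and lists, hence under all geometric constructions. For a Skolem family, every small family of relations on $X^*$ admits a small closed subset: reindex it along a partial surjection from some $\tU_u$. In particular \emph{collection} holds, meaning that every surjection onto a small set restricts to a surjection from a small subset. Universes with collection are the ones studied in algebraic set theory \cite{JM95}.

\begin{lemma}\label{lem:regular}
If $J$ is a Skolem set, then the family with the single member $J$ is regular.
\end{lemma}

\begin{proof}
On $\N^*$, let every $R_j$ relate the empty list to $(0)$, and $(n)$ to $(n+1)$. The only closed subset is $\N$, so $\N\preceq J$.

Next let $e$ be a partial surjection from $J$ onto $I$, and suppose that $X_i\preceq J$ for all $i\in I$. Put $X=\sum_iX_i$, and let $\Phi$ be the set of pairs $(i,\varphi)$ with $\varphi$ a partial surjection from $J$ onto $X_i$. On $(X+\Phi)^*$, let $R_j$ relate the empty list to each one-element list $(i,\varphi)$ with $e(j)=i$, and relate $(i,\varphi)$ to $(i,\varphi(j))$ whenever $\varphi(j)$ is defined. A closed subset contains some $(i,\varphi)$ for each $i$, and therefore contains $X$. Hence $X\preceq J$.
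\end{proof}

\subsection{Small Models of Simplicial Sets}

Fix a regular Skolem family. We continue to argue internally.

\begin{definition}
A simplicial set $X$ is \emph{small} if the set of all its simplices is small. It is \emph{homotopy small} if $\pi_0X$ and all the groups $\pi_n(X,x)$ are small.
\end{definition}

Small simplicial sets are homotopy small. By (H2), if $X\to Y$ is a weak equivalence, then $X$ is homotopy small if and only if $Y$ is.

\begin{lemma}\label{lem:key}
Let $X$ be a diagram of homotopy small simplicial sets indexed by a finite poset. Every small set of simplices of $X$ is contained in a levelwise small subdiagram $Y\subseteq X$ whose inclusion is a levelwise weak equivalence.
\end{lemma}

\begin{proof}
First let $X$ be a single simplicial set and $A$ a small set of simplices. By collection there is a small set $V$ of vertices meeting every component. By regularity, the sum of the groups $\pi_n(X,v)$ over $n\geq1$ and $v\in V$ is small. Consider the following requirements on a set $Y$ of simplices.
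\begin{enumerate}[label=(\roman*)]
\item $Y$ contains $A$ and $V$ and is closed under the simplicial operators.
\item For $v\in V$, every element of $\pi_n(X,v)$ has a representative in $\Ex Y$.
\item Every map $\partial\Delta^n\to\Ex Y$ that has a filler in $\Ex X$ has one in $\Ex Y$.
\end{enumerate}
Simplices of $\Ex X$ are represented by lists of simplices of $X$, so each requirement says that $Y$ is closed for a small family of relations. For (ii) we use one relation for each homotopy class. For (iii) we use one for each pair $(k,n)$, relating a map $\sd^k\partial\Delta^n\to X$ to the maps $\sd^l\Delta^n\to X$ that fill it in $\Ex X$. Hence there is a small $Y$ satisfying (i)--(iii).

The inclusion is surjective on $\pi_0$ by (i), surjective on $\pi_n(-,v)$ by (ii), and injective on both by (iii). So $V$ meets every component of $Y$, and the inclusion is a weak equivalence by (H2).

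For a diagram, treat the indices in an order extending that of the poset, and at each step include the images of the subcomplexes already found.
\end{proof}

A \emph{coded} simplicial set consists of $u\in U$, a partial equivalence relation on $\tU_u$, and a simplicial set having the resulting subquotient as its set of simplices. Coded simplicial sets form a set, that is, an object of $\cE$, and every small simplicial set is isomorphic to a coded one.

\begin{construction}\label{con:W}
For $k\in\{0,1\}$, let $\bW_k$ be the internal category of $[k]$-indexed diagrams of coded simplicial sets and levelwise weak equivalences. For any $[k]$-indexed diagram $X$, the category $\bM(X)$ of \emph{small models} of $X$ has as objects the levelwise weak equivalences $Y\to X$ with $Y\in\bW_k$, and as arrows the maps over $X$.
\end{construction}

\begin{corollary}\label{cor:filtered}
If $X$ is levelwise homotopy small, then $\bM(X)$ is filtered.
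\end{corollary}

\begin{proof}
Given finitely many objects, apply Lemma \ref{lem:key} to the union of their images. This gives a small model $Y\to X$ through which they all factor. Since $Y\to X$ is monic, the factorisations commute with all arrows between the given objects.
\end{proof}

\subsection{Toposes over Sets have Skolem Universes}

The following notion treats sheaves and triposes together (cf.\ \cite{FS21}).

\begin{definition}
A functor $F\colon\cS\to\cE$ between toposes is \emph{generating} if it preserves finite limits and epimorphisms and has the following two properties.
\begin{enumerate}
\item There is an object $B$ of $\cE$ such that every object is a subquotient of some $FI\times B$.
\item For every $D\in\cE$ there are $\Sigma_D\in\cS$ and $G_D\subseteq F\Sigma_D\times D$ such that every subobject of every $FI\times D$ is the pullback of $G_D$ along $Fr\times D$ for some $r\colon I\to\Sigma_D$. We say that $r$ \emph{names} the subobject.
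\end{enumerate}
\end{definition}

We call a tripos \emph{regular} if its constant objects functor preserves epimorphisms. Over $\Set$ this is automatic, because epimorphisms split.

\begin{lemma}\label{lem:generating}
Inverse images of bounded geometric morphisms, constant objects functors of regular triposes and projections to filter quotients are generating. Composites of generating functors are generating.
\end{lemma}

\begin{proof}
For a bounded geometric morphism $p$, let $B$ be a bound and put $\Sigma_D=p_*(\Omega^D)$. The projection to a filter quotient is logical and surjective on objects and on subobjects, so $B=1$ and $\Sigma_D=\Omega^D$ work.

For a tripos with generic predicate on $\Sigma$, the subobjects of $FI$ are the predicates on $I$, and every object $D$ is a subquotient of some $FA$ \cite[Ch.~2]{vO08}. A subobject of $FI\times D$ is the image of its preimage in $F(I\times A)$, which is given by a map $I\times A\to\Sigma$. So we take $B=1$ and $\Sigma_D=\Sigma^A$, and let $G_D$ be the image of the evaluation predicate.

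Finally, let $F\colon\cS\to\cE$ and $F'\colon\cE\to\cF$ be generating, with objects $B$ and $B'$. Then $F'B\times B'$ satisfies (1) for $F'F$. For $D\in\cF$, apply (2) twice to obtain $G'\subseteq F'\Sigma'\times D$ and $G\subseteq F\Sigma\times\Sigma'$, and take the composite of the relations $F'G$ and $G'$. If $r'\colon FI\to\Sigma'$ names a subobject of $F'FI\times D$, then any name $I\to\Sigma$ of the graph of $r'$ names the same subobject.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $\nabla\colon\Set\to\cE$ be generating. Then $\cE$ has enough regular Skolem families. If $\Set$ has enough inaccessibles, then $\cE$ has enough Skolem universes.
\end{proposition}

\begin{proof}
Replacing $B$ by $B+1$, we may assume that $B$ has a global element. Put $D=B\times B\times B^*\times B^*$, and let $\lambda_0$ be an infinite cardinal at least as large as $\Sigma_D$ and $\Sigma_{B\times B}$. For a nonempty set $\Lambda$ of cardinals $\geq\lambda_0$ put
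\[
U=\nabla\Lambda,\qquad \tU=\nabla\Big(\coprod_{\lambda\in\Lambda}\lambda\Big)\times B.
\]
An object of parameters $\Gamma$ with a map $u\colon\Gamma\to U$ can be covered by a subobject of some $\nabla C\times B$. Replacing $C$ by $C\times\Lambda$ and this subobject by the graph of $u$, we reach a \emph{normal form}: $\Gamma\subseteq\nabla C\times B$, and $u$ is induced by a function $c\mapsto\lambda_c$. With $A=\coprod_c\lambda_c$, the pullback of $\tU$ to $\Gamma$ is then a subobject of $\nabla A\times B\times B$.

\emph{The family is Skolem.} Each $\tU_u$ is inhabited. Relations can be pulled back along a partial surjection, and the image of a closed subset is closed. So it suffices to treat $X=\nabla S\times B$ with $S$ nonempty.

Applying $\nabla$ to the constructors of $S^*$, we define by recursion a map $(\nabla S)^*\to\nabla(S^*)$, and hence a map $X^*\to\nabla(S^*)\times B^*$. The latter is monic, by induction on the length, which is recorded in $B^*$. Likewise, given subsets $S_c\subseteq S$ and an element $z$ of $\nabla C$, all entries of a list lie in the fibre of $\nabla(\coprod_cS_c)$ over $z$ if and only if its image lies in the fibre of $\nabla(\coprod_cS_c^*)$ over $z$. Both inductions use only that $\nabla$ preserves finite limits.

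A family of relations indexed by $\tU_u$, with parameters in normal form, is thus a subobject
\[
R\subseteq\nabla(A\times S^*\times S^*)\times D.
\]
Let $r$ name it. By the usual L\"owenheim--Skolem argument in $\Set$ there are nonempty subsets $S_c\subseteq S$ of cardinality at most $\lambda_c$, and a function $h$, such that
\[
h(c,i,a,b)\in S_c^*\quad\text{and}\quad r(c,i,a,h(c,i,a,b))=r(c,i,a,b)
\]
for all $i<\lambda_c$, $a\in S_c^*$ and $b\in S^*$. For a parameter lying over $z\in\nabla C$, let $Y\subseteq X$ be the fibre of $\nabla(\coprod_cS_c)\times B$ over $z$. Surjections $\lambda_c\to S_c$ exhibit $Y$ as a quotient of $\tU_u$. Given an element of $R$ whose first list lies in $Y^*$, replace the $\nabla(S^*)$-coordinate of its second list by the value of $\nabla h$. The value of $\nabla r$ and the $D$-coordinate are unchanged, so the result is again an element of $R$. Its second list lies in $Y^*$. Hence $Y$ is closed.

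Every object is small for $\Lambda=\{\lambda\}$ with $\lambda$ large enough. Together with Lemma \ref{lem:regular}, this proves the first assertion. For the second, let $\kappa>\lambda_0$ be inaccessible and let $\Lambda$ consist of the cardinals in $[\lambda_0,\kappa)$. Again every object is small once $\kappa$ is large enough, and $\N$ is small by Lemma \ref{lem:regular}.

\emph{Sums.} Let $e$ be a partial surjection from $\tU_u$ onto $I$, and let $X_i$ be small for $i\in I$. Consider the pairs $(j,v)\in\tU_u\times U$ such that $e(j)$ is defined and $X_{e(j)}\preceq\tU_v$. In normal form, they are named by some $r\colon A\times\Lambda\to\Sigma_{B\times B}$. Let $h(c,i,\mu)$ be the least $\mu'$ with $r(c,i,\mu')=r(c,i,\mu)$. For fixed $c$ the function $h$ takes at most $\lambda_c$ values, so these values and $\lambda_c$ have an upper bound $w_c\in\Lambda$. The function $c\mapsto w_c$ induces $w\colon\Gamma\to U$. Applying $\nabla h$ shows that $I$ and all $X_i$ are subquotients of $\tU_w$. By Lemma \ref{lem:regular}, so is their sum.

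\emph{Power sets.} Evaluation and $G_{B\times B}$ define a map over $U$ from $\nabla(\coprod_\lambda\Sigma_{B\times B}^{\lambda})\times B$ to the family of power sets of the $\tU_u$. It is epic: a subset of $\tU_u$ with parameters in normal form is named by some $r\colon A\to\Sigma_{B\times B}$, and $c\mapsto r(c,-)$ provides a lift. Since $\Sigma_{B\times B}^{\lambda}$ has cardinality at most $2^\lambda\in\Lambda$, the power set of $\tU_u$ is small. The power set of any subquotient of $\tU_u$ is a quotient of it.
\end{proof}

\section{Univalence in the Envelope}\label{sec:univ}

Throughout this section, $\cE$ is a topos with enough regular Skolem families, and smallness refers to one of them.

\subsection{Small Morphisms}

\begin{definition}
A map in $\sE$ is \emph{homotopy small} if, internally, all its homotopy fibres are homotopy small. Let $S$ be the class of morphisms of $\Einf$ that are equivalent to such maps.
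\end{definition}

\begin{lemma}\label{lem:S}
A map in $\sE$ is homotopy small if and only if its image lies in $S$. The class $S$ is closed under pullback and composition. A morphism to $B$ lies in $S$ if its pullback to the object of vertices $B_0$ does. Any finitely many morphisms of $\Einf$ lie in $S$ for a suitable choice of the family.
\end{lemma}

\begin{proof}
By (H3), homotopy small maps are stable under homotopy pullback. The homotopy fibres over the two ends of an edge are connected by weak equivalences, again by (H3). So homotopy smallness can be tested after homotopy pullback along any map that is epic on $\pi_0$, such as $B_0\to B$ or a weak equivalence. In particular it is invariant under weak equivalences of arrows. By Proposition \ref{prop:cisinski}(4), this proves the first and third assertions and closure under pullback.

For composition, represent the two morphisms by fibrations of Kan complexes and pass to a fibre. We must show that if $E\to X$ is a fibration with homotopy small base and fibres, then $E$ is homotopy small. The image of $\pi_0E\to\pi_0X$ is small, and the preimage of each of its elements is a quotient of $\pi_0$ of a fibre. So $\pi_0E$ is small by regularity. The long exact sequence gives the same argument for $\pi_n(E,e)$.

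For the last assertion, represent the morphisms in $\sE$ and choose a family for which the sum of all their objects of simplices is small.
\end{proof}

\subsection{The Classification Theorem}

For $k\in\{0,1\}$, let $\sD_k\subseteq\Fun([k+1],\Einf)$ be the following subcategory. Its objects are the diagrams $E_0\to\dots\to E_k\to B$ in which every $E_i\to B$ lies in $S$. Its morphisms are those for which the square formed by $E_i'\to E_i$ and $B'\to B$ is a pullback for each $i$. We abbreviate an object to $E\to B$. Evaluation at $B$ is a right fibration $\sD_k\to\Einf$, whose fibre over $B$ is the space of $[k]$-indexed diagrams in $\Einf/B$ with values in $S$.

\begin{construction}\label{con:universal}
Let $Y$ denote the tautological diagram on the category $\bW_k$ of Construction \ref{con:W}, and put
\[
t_k=\big(\hocolim_{\bW_k}Y\longrightarrow N\bW_k\big).
\]
Its pullback to a simplex $Y^0\to\dots\to Y^n$ is $\hocolim_{[n]}Y^\bullet$, which maps naturally to $Y^n$ by a weak equivalence, by (H4)(a). The arrows of $\bW_k$ are weak equivalences, so $t_k$ is levelwise sharp. Its fibres are small. Hence it defines an object of $\sD_k$.
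\end{construction}

\begin{theorem}\label{thm:class}
The object $t_k$ is terminal in $\sD_k$.
\end{theorem}

\begin{proof}
Let $\cC\subseteq\Fun([k+1],\sE)$ be the preimage of $\sD_k$, and let $\cC^\sharp\subseteq\cC$ be the full subcategory on the objects for which every $E_i\to B$ is sharp. By Lemma \ref{lem:sub}, $\sD_k$ is the localisation of $\cC$. The factorisation \eqref{eq:fact} gives a functor $\cC\to\cC^\sharp$ with a natural weak equivalence from the identity, so $\sD_k$ is also the localisation of $\cC^\sharp$. We verify the hypotheses of Lemma \ref{lem:terminal}.

Let $E\to B$ be an object of $\cC^\sharp$. By sharpness, $\sigma\mapsto\bM(\sigma^*E)$ is a covariant diagram of categories on $\Delta/B$. Let $Z(E)$ be its Grothendieck construction. This is an internal category, whose objects are triples
\[
\big(\sigma\in\Delta/B,\quad Y\in\bW_k,\quad \varphi\colon Y\xrightarrow{\ \sim\ }\sigma^*E\big).
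\]
Each $\sigma^*E$ is levelwise weakly equivalent to a homotopy fibre, so the categories $\bM(\sigma^*E)$ are filtered by Corollary \ref{cor:filtered}. A morphism of $\cC^\sharp$ induces weak equivalences on the diagrams $\sigma^*E$ by (H3), so $Z$ is a functor on $\cC^\sharp$.

The maps $Y\to\sigma^*E\to\Delta^\sigma$ and the projection $q\colon Z(E)\to\bW_k$ give a strictly commutative diagram, natural in $E\to B$:
\[
\begin{tikzcd}
E \ar[d] & \hocolim_{Z(E)}Y \ar[l]\ar[d]\ar[r] & \hocolim_{\bW_k}Y \ar[d,"t_k"]\\
B & \hocolim_{Z(E)}\Delta^\sigma \ar[l]\ar[r] & N\bW_k .
\end{tikzcd}
\]
The upper left map is the composite
\[
\hocolim_{Z(E)}Y\to\hocolim_{Z(E)}\sigma^*E\to\hocolim_{\Delta/B}\sigma^*E\to E,
\]
and all three maps are weak equivalences by (H4). The lower left map is a weak equivalence by (H4)(b) and (c). In particular the middle column is an object of $\cC$.

The right square factors through the column $\hocolim_{Z(E)}Y\to NZ(E)$. The map $\hocolim_{Z(E)}\Delta^\sigma\to NZ(E)$ is a weak equivalence by (H4), and this column is the strict pullback of the sharp map $t_k$ along $Nq$. So the right square is homotopy cartesian by (H3), and it is a morphism of $\cC$.

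After applying $\gamma$ and inverting the left square, we have a natural transformation from the localisation functor $\cC^\sharp\to\sD_k$ to the constant functor at $t_k$. By the universal property of localisation, it comes from a transformation $\eta\colon\mathrm{id}\to\mathrm{const}_{t_k}$ of endofunctors of $\sD_k$.

It remains to see that $\eta_{t_k}$ is invertible. A morphism of $\sD_k$ is invertible when it is so on bases, so it suffices to show that $q\colon Z(t_k)\to\bW_k$ is a weak equivalence on nerves. Let $\ell$ be the composite of $Z(t_k)\to\Delta/N\bW_k$ with the last vertex functor. It is a weak equivalence on nerves by (H4)(b) and (H5). For an object $(\sigma,Y,\varphi)$ with $\sigma=(Y^0\to\dots\to Y^n)$, the composite
\[
Y\xrightarrow{\ \varphi\ }\hocolim_{[n]}Y^\bullet\longrightarrow Y^n
\]
is a weak equivalence between coded diagrams, hence an arrow of $\bW_k$. These arrows form a natural transformation $q\to\ell$. By (H5), $q$ is a weak equivalence on nerves.
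\end{proof}

Write $\cU_k$ for the object $N\bW_k$ of $\Einf$. By the theorem, it represents the right fibration $\sD_k\to\Einf$.

\begin{corollary}\label{cor:univalent}
The morphism $t_0$ is univalent, and $S$ is the class of its pullbacks.\qed
\end{corollary}

\begin{corollary}\label{cor:lcc}
The $\infty$-category $\Einf$ is locally cartesian closed.
\end{corollary}

\begin{proof}
Let $A_0$ and $A_1$ be objects of $\Einf/\Gamma$. Choose the family so that both lie in $S$, and let $\chi\colon\Gamma\to\cU_0\times\cU_0$ classify them. Taking the source and target of an arrow defines a morphism $\cU_1\to\cU_0\times\cU_0$. Let $M\to\Gamma$ be its pullback along $\chi$. By Theorem \ref{thm:class} we have, naturally in $T\to\Gamma$,
\[
\Map_{/\Gamma}(T,M)\simeq\Map_{/T}(T\times_\Gamma A_0,\,T\times_\Gamma A_1)\simeq\Map_{/\Gamma}(T\times_\Gamma A_0,\,A_1).
\]
So every slice is cartesian closed. For $F\to X\to\Gamma$, the dependent product is then the fibre of $F^X\to X^X$ over the identity, formed in $\Einf/\Gamma$.
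\end{proof}

\subsection{Closure Properties}

By Corollary \ref{cor:lcc}, finite limits, finite colimits and dependent products in $\Einf$ commute with base change. By Lemma \ref{lem:S}, it therefore suffices to check closure properties of $S$ over a base $\Gamma\in\cE$. By Proposition \ref{prop:envelope}(4), we are then dealing with $\Gamma$-indexed families of simplicial sets.

\begin{lemma}\label{lem:finite}
The objects of $\Einf/\Gamma$ that lie in $S$ are closed under finite limits and finite colimits.
\end{lemma}

\begin{proof}
We may assume that $\Gamma\in\cE$. The initial and terminal objects lie in $S$. Represent a span or a cospan by a strict diagram over $\Gamma$. By Lemma \ref{lem:key}, each fibre of this diagram contains a weakly equivalent small subdiagram. Double mapping cylinders and homotopy pullbacks are formed fibrewise and preserve weak equivalences. They also preserve smallness, being geometric constructions.
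\end{proof}

For dependent products we describe sections by cocycles, as in \cite{Jar15}. The point is that a single small Skolem set bounds the size of all the cocycles needed.

\begin{lemma}\label{lem:cocycle}
Suppose that the family is a Skolem universe. Let $\Gamma\in\cE$, let $g\colon F\to X$ and $f\colon X\to\Gamma$ lie in $S$, and let $P\to\Gamma$ be a map in $\sE$ representing $\Pi_fg$. Then, internally, $[K_n,P_z]$ is small for all $z\in\Gamma$ and $n\in\N$.
\end{lemma}

\begin{proof}
Replace $\Gamma$ by $\Gamma\times\N$ and write $K\to\Gamma$ for the family of the $K_n$. The fibrewise construction $[K,-]$ inverts weak equivalences, so it defines a functor $\Einf/\Gamma\to\cE/\Gamma$ that is compatible with base change in $\cE$. We must show that $[K,P]\to\Gamma$ has small fibres, and we may do so after a cover of $\Gamma$.

By Lemma \ref{lem:key} and (H1), after a cover we may assume that $g$ is a fibration of Kan complexes and that all $F_z$ and $X_z$ are small. Let $g'\colon F'\to X'$ be the product of $g$ with $\Ex K$ over $\Gamma$. After another cover we have a family of small Skolem sets $J_z$ with $X'_z\preceq J_z$.

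For $T\to\Gamma$ in $\cE$, a \emph{cocycle over $T$} is a map $s\colon Q\to T\times_\Gamma F'$ in $\sE$ whose composite to $T\times_\Gamma X'$ is a weak equivalence. A cocycle determines a section of $T\times_\Gamma g'$ in $\Einf$. By adjunction this is a morphism $T\times_\Gamma K\to T\times_\Gamma P$ in $\Einf/T$. Applying $[K,-]$ and evaluating at the class of the identity gives a map
\[
\langle s\rangle\colon T\to[K,P]
\]
over $\Gamma$. This assignment commutes with base change in $T$, and is unchanged if $s$ is precomposed with a weak equivalence. By Proposition \ref{prop:cisinski}(3), applied over $T\times_\Gamma X'$, every morphism $T\times_\Gamma K\to T\times_\Gamma P$ over $T$ comes from a cocycle.

Let $C_z$ be the set of cocycles $Q\to F'_z$ in which the set of simplices of $Q$ is given by a partial equivalence relation on $J_z$. Such a cocycle is determined by finitely many relations on small sets, so $C_z$ is small because power sets are. These sets form an object $C\to\Gamma$, and the tautological cocycle over $C$ gives a map $c\colon C\to[K,P]$. It suffices to show that $c$ is epic.

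Let $T$ be the object of pairs consisting of $z\in\Gamma$ and a map $K_z\to\Ex P_z$. The tautological map over $T$ comes from a cocycle $s\colon Q\to T\times_\Gamma F'$, and $\langle s\rangle$ is the canonical epimorphism $T\to[K,P]$. For $t\in T$ over $z$, the fibre $Q_t$ is weakly equivalent to $X'_z$, so its homotopy sets are subquotients of $J_z$. Apply Lemma \ref{lem:key} to the family with the single member $J_z$, which is regular by Lemma \ref{lem:regular}. It shows that $Q_t$ has a weakly equivalent subcomplex that is a subquotient of $J_z$. Hence there are a cover $T'\to T$ and a map $T'\to C$ whose composite with $c$ is the epimorphism $T'\to T\to[K,P]$. So $c$ is epic.
\end{proof}

\begin{proposition}\label{prop:pi}
If the family is a Skolem universe, then $S$ is closed under dependent products.
\end{proposition}

\begin{proof}
We may assume that we are in the situation of Lemma \ref{lem:cocycle}. The case $n=0$ shows that each $\pi_0P_z$ is small.

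Now pull back along $P_0\to\Gamma$, where $P_0$ is the object of vertices of $P$. Then $P$ acquires a tautological section $x$, corresponding to a section $s$ of $g$. Since $\Pi_f$ preserves limits, the loop object of $P$ at $x$ is $\Pi_f$ applied to the loop object of $g$ at $s$. The latter lies in $S$ by Lemma \ref{lem:finite}. So the case $n=0$ also shows that each $\pi_1(P_z,x)$ is small.

Finally, for every $n\geq1$ in $\N$, the map $\pi_n(P_z,x)\to[K_n,P_z]$ has small image by Lemma \ref{lem:cocycle}. By (H2), its fibres over that image are quotients of $\pi_1(P_z,x)$. So $\pi_n(P_z,x)$ is small by regularity.
\end{proof}

\section{Elementary $\infty$-Toposes}\label{sec:main}

\subsection{Envelopes are Elementary $\infty$-Toposes}

\begin{theorem}\label{thm:main}
Let $\cE$ be a topos. Then $\Einf$ has finite limits, finite colimits and a subobject classifier, and $\tau_{\leq0}\Einf\simeq\cE$.
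\begin{enumerate}
\item If $\cE$ has enough regular Skolem families, then $\Einf$ is locally cartesian closed, and each of its morphisms is a pullback of a univalent morphism $p$ such that $S_p$ is closed under composition and under fibrewise finite limits and colimits.
\item If $\cE$ has enough Skolem universes, then $S_p$ can also be taken closed under dependent products. In particular, $\Einf$ is an elementary $\infty$-topos.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is Proposition \ref{prop:envelope}. Part (1) follows from Corollaries \ref{cor:univalent} and \ref{cor:lcc} with Lemmas \ref{lem:S} and \ref{lem:finite}. For (2), choose the family in the last step of Lemma \ref{lem:S} to be a Skolem universe, and apply Proposition \ref{prop:pi}.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $\cE$ be obtained from $\Set$ in finitely many steps, each of which passes to the topos of a regular tripos, to the sheaves on an internal site, or to a filter quotient. Then the conclusion of Theorem \ref{thm:main}(1) holds. If $\Set$ has enough inaccessibles, then so does that of Theorem \ref{thm:main}(2).
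\end{theorem}

\begin{proof}
By Lemma \ref{lem:generating} there is a generating functor $\Set\to\cE$, so Proposition \ref{prop:examples} applies.
\end{proof}

\begin{remark}
The inclusion $\cE\to\Einf$ preserves finite limits, dependent products and $\Omega$, so the sets of $\Einf$ have the same higher-order logic as $\cE$. For example, the tripos of Bauer and Hanson \cite{BH24} yields an elementary $\infty$-topos among whose sets the Dedekind reals are countable. By \cite[Thm.~2.4]{Mar26b}, under the size conventions of that paper, each of the elementary $\infty$-toposes above is the localisation of a strict model of type theory with enough univalent universes.
\end{remark}

\subsection{Universes Alone do not Suffice}

Suppose that there are infinitely many inaccessible cardinals. Let $\kappa_0<\kappa_1<\cdots$ be the first $\omega$ of them, and let $\kappa_\omega$ be their supremum. We construct a topos in which a set of size $\kappa_n$ has $\kappa_{n+1}$ essentially different double covers.

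\begin{construction}\label{con:counter}
Let $G_n=(\Z/2)^{\kappa_{n+1}}$, with basic open subgroups $\{g: g|_A=0\}$ for the subsets $A\subseteq\kappa_{n+1}$ of cardinality less than $\kappa_n$. Give $G=\prod_nG_n$ the product topology, and write $G=G_{<n}\times G_{\geq n}$. Let $\cF$ be the category of continuous $G$-sets of cardinality less than $\kappa_\omega$ on which some $G_{\geq m}$ acts trivially. We regard cardinals below $\kappa_\omega$ as objects with trivial action.
\end{construction}

The exponential of two continuous $G$-sets consists of the functions with open stabiliser. So $\cF$ is closed under finite limits and exponentials, and it contains $2$ and $\N$. It is therefore a Boolean topos.

\begin{lemma}\label{lem:counteruniv}
For each $n$, the topos $\cF$ has a universe satisfying collection for which a family $X\to\Gamma$ is small exactly when all its fibres have cardinality less than $\kappa_n$. In particular, $\cF$ has enough universes.
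\end{lemma}

\begin{proof}
Let $\tU\to U$ be the sum of the maps $G_{<n}\times_{V'}\lambda\to G_{<n}/V'$, taken over all open subgroups $V'\subseteq G_{<n}$ and all continuous actions of $V'$ on cardinals $\lambda<\kappa_n$. Both objects have cardinality less than $\kappa_{n+1}$, so they lie in $\cF$. Small families clearly have fibres of cardinality less than $\kappa_n$.

Conversely, suppose that $X\to\Gamma$ has such fibres, and let $z\in\Gamma$. For $k\geq n$, an intersection of fewer than $\kappa_n$ open subgroups of $G_k$ is open. Since some $G_{\geq m}$ acts trivially on $X$, there is an open subgroup $V=V'\times V''\subseteq G_{<n}\times G_{\geq n}$ that fixes $z$ and for which $V''$ fixes $X_z$ pointwise. The pullback of $X$ along $G/V\to\Gamma$ is then a pullback of $\tU\to U$. So the subobject of $\Gamma$ over which $X$ is small contains every $z$.

Closure under sums and power sets now follows from the inaccessibility of $\kappa_n$. For collection, let $Y\to X$ be epic. Choose a preimage of each point of $X_z$, shrink $V''$ so that it fixes these as well, and take their $V'$-orbits. Open subgroups of $G_{<n}$ have index less than $\kappa_n$, so this gives a small subobject over $G/V$ that maps onto the pullback of $X$.
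\end{proof}

The obstruction comes from a general observation. Let $\sH$ be an elementary $\infty$-topos for which $\cE=\tau_{\leq0}\sH$ is a nondegenerate topos, with initial object $0$ and subobject classifier $\top\colon1\to\Omega$. Call two points $x,y\colon1\to M$ of $\sH$ \emph{separated} if their pullback is $0$.

\begin{lemma}\label{lem:separate}
In this situation the following hold.
\begin{enumerate}
\item $\Omega$ classifies all monomorphisms of $\sH$. Any finitely many morphisms lie in a single class $S_p$, with $p$ univalent, that is closed under composition and dependent products.
\item For $p$ univalent and $f\colon X\to I$ in $\cE$, there is a subobject $I'\subseteq I$ such that a morphism $g$ to $I$ factors through $I'$ if and only if $g^*f\in S_p$.
\item If $M$ has $\mu$ pairwise separated points, then $\Omega^M$ is an object of $\cE$ with at least $\mu$ global elements.
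\end{enumerate}
\end{lemma}

\begin{proof}
(1) For univalent $p$, the monomorphisms in $S_p$ have a $0$-truncated classifier $\omega_p$ \cite[Thm.~6.2]{AP25}. Its universal monomorphism lies in $\cE$, so it is a pullback of $\top$. Hence every monomorphism of $\sH$ is a pullback of $\top$. If $\top\in S_p$, then $\omega_p$ thus classifies all monomorphisms, and so $\omega_p\cong\Omega$. A locally cartesian closed $\infty$-category with a subobject classifier has disjoint and universal finite coproducts \cite{FR23}. So finitely many morphisms are all pullbacks of their coproduct.

(2) Let $\cU$ be the codomain of $p$, and let $I'\to I\times\cU$ be the object of equivalences between the pullbacks of $f$ and $p$ \cite[\S5.1]{AP25}. The space of lifts of $g$ to $I'$ is the space of pullback squares from $g^*f$ to $p$. By univalence it is contractible if $g^*f\in S_p$, and otherwise it is empty.

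(3) The object $\Omega^M$ is $0$-truncated because $\Omega$ is. In $\sH/(M\times M)$, form the exponential with base $0\times M\times M$ and exponent the diagonal. It is a monomorphism, so it is classified by the transpose of some $e\colon M\to\Omega^M$. Its pullback along $(x,y)$ is $1$ if $x$ and $y$ are separated, and its pullback along $(y,y)$ is $0$. So separated points have distinct images under $e$.
\end{proof}

\begin{theorem}\label{thm:counter}
The topos $\cF$ is Boolean and has enough universes satisfying collection, but there is no elementary $\infty$-topos $\sH$ with $\tau_{\leq0}\sH\simeq\cF$.
\end{theorem}

\begin{proof}
The first part is Lemma \ref{lem:counteruniv}. Suppose that $\tau_{\leq0}\sH=\cF$. If two morphisms of $\cF$ with codomain $I$ are classified by a univalent morphism with codomain $\cU$, they give two points of $\cU^I$. The pullback of these points is the object of equivalences over $I$ between the two morphisms. It is $0$-truncated, so it agrees with the object of isomorphisms computed in $\cF$.

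Choose a univalent $p_0$, with codomain $\cU_0$, such that $2\to1$ lies in $S_{p_0}$. By Lemma \ref{lem:separate}(1), choose a univalent $p$, with codomain $\cU$, such that $S_p$ is closed under composition and dependent products and contains $\top$, $\Omega\to1$, $\kappa_0\to1$ and $\cU_0\to1$. Call $X$ \emph{$p$-small} if $X\to1$ lies in $S_p$. Subobjects and exponentials of $p$-small objects are $p$-small.

Distinct $p$-small cardinals give separated points of $\cU$. There are $\kappa_\omega$ cardinals below $\kappa_\omega$, whereas $\Omega^{\cU}$ has fewer than $\kappa_\omega$ elements. By Lemma \ref{lem:separate}(3), there is thus a least cardinal $\kappa<\kappa_\omega$ that is not $p$-small, and $\kappa>\kappa_0$. It is a strong limit, because $\Omega^\lambda\cong2^\lambda$. It is also regular. Indeed, let $\mu<\kappa$ and $\lambda_i<\kappa$ for $i<\mu$. The subobject of $\mu$ that Lemma \ref{lem:separate}(2) attaches to $\coprod_i\lambda_i\to\mu$ contains every point, so this map lies in $S_p$, and $\coprod_i\lambda_i$ is $p$-small. Hence $\kappa$ is inaccessible, and $\kappa=\kappa_{n+1}$ for some $n$.

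Partition $\kappa_{n+1}$ into $\kappa_{n+1}$ blocks of cardinality $\kappa_n$. For a block $a=\{a_i:i<\kappa_n\}$, let $T_a\to\kappa_n$ be the projection $\kappa_n\times\Z/2\to\kappa_n$, where $G$ acts through $G_n$ by
\[
g\cdot(i,\epsilon)=(i,\epsilon+g(a_i)).
\]
This map becomes a trivial double cover when pulled back along itself. As it is epic, Lemma \ref{lem:separate}(2) shows that it lies in $S_{p_0}$. So it defines a point of $M=\cU_0^{\kappa_n}$.

Let $a\neq b$ be blocks. Every open subgroup of $G_n$ contains the element supported at $a_i$ for some $i$, and this element acts nontrivially on $T_a$ and trivially on $T_b$. So no bijection $T_a\to T_b$ has an open stabiliser, and the corresponding points of $M$ are separated.

By Lemma \ref{lem:separate}(3), the object $\Omega^M$ has at least $\kappa_{n+1}$ fixed points, so it has $\kappa_{n+1}$ as a subobject. But $\Omega$, $\cU_0$ and $\kappa_n$ are $p$-small, and hence so is $\Omega^M$. Therefore $\kappa=\kappa_{n+1}$ is $p$-small, a contradiction.
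\end{proof}

\end{document}
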